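# Ring operations in Burnside rings and stable cohomotopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the natural ring endomorphisms of stable cohomotopy $\pi^0$: they are the projections onto sets of primes. It follows that $\pi^0$ has no natural Frobenius lift at any prime, and so no natural special $\lambda$-ring structure. We deduce this from a classification of the natural ring endomorphisms of the Burnside ring functor. On $p$-groups there are only the identity and the augmentation, and on solvable groups every one is given by passing to Hall subgroups. The analogous classification for abelian groups is due to Blass.

## 1. Introduction

Adams operations owe much of their usefulness in $K$-theory and representation theory to the fact that they respect both sums and products. This property characterizes them. By a theorem of End (see [MS, Proposition 2.2]), the natural ring endomorphisms of the representation ring functor are exactly the operations $\psi^k$ with $k\in\widehat{\mathbb Z}$.

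When vector spaces are replaced by finite sets, the representation ring becomes the Burnside ring $A(G)$, and $K$-theory becomes stable cohomotopy $\pi^0$. Power operations are still available, but the operations extracted from them are less well behaved. Symmetric powers do not make $A(G)$ a special $\lambda$-ring unless $G$ is cyclic [Si, GMM]. Guillot [Gu] constructs additive Adams operations on $\pi^0$ from a $\beta$-ring structure, whose axioms say nothing about products. One is left with the question of whether some other construction yields operations that are ring homomorphisms.

For Burnside rings this question was taken up by Blass [Bl]. Write $x(H)$ for the number of $H$-fixed points of $x\in A(G)$. Blass showed that a natural ring endomorphism has the form
$$\phi(x)(H)=x(F(H)),$$
where $F$ selects a conjugacy class of subgroups in each group. He constructed many examples, and he classified the natural endomorphisms on abelian groups. In that setting every Adams operation has a multiplicative lift, given by $F(H)=H^k$. We know of no earlier classification for $p$-groups, for solvable groups, or for stable cohomotopy. In this paper we give all three.

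The first result, Theorem 2.5, shows that the abelian case is misleading.

**Theorem.** *On the category of finite $p$-groups, the only natural ring homomorphisms $A\to A\otimes\mathbb Z_p$ are the inclusion and the augmentation.*

Once several primes are present, there are further endomorphisms. For a set of primes $\Pi$, let $H_\Pi$ denote a Hall $\Pi$-subgroup of a solvable group $H$. The next statement combines Proposition 2.4 and Theorem 3.7.

**Theorem.** *On the category of finite solvable groups, the natural ring endomorphisms of $A$ are exactly the maps*
$$\phi_\Pi(x)(H)=x(H_\Pi),$$
*one for each set of primes $\Pi$. Each of them extends to all finite groups.*

The Segal conjecture carries the result for $p$-groups over to topology. For a finite complex $X$, the ring $\pi^0(X)$ is the sum of $H^0(X;\mathbb Z)$ and a finite ideal. Let $e_\Pi$ be the projection that kills the $p$-primary part of this ideal for each $p\notin\Pi$. We prove the following in Theorem 4.1 and Corollary 4.3.

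**Theorem.** *Every natural ring endomorphism of $\pi^0$ on finite complexes is one of the $e_\Pi$. None of them lifts the Frobenius at any prime. Consequently $\pi^0$ admits no natural special $\lambda$-ring structure.*

Both algebraic classifications rest on a comparison of sizes. An elementary abelian quotient of order $p^k$ imposes a congruence modulo $p^k$ on numbers of fixed points. We construct sets whose cardinality has $p$-adic valuation only $O(\sqrt k)$, but whose fixed points distinguish $0$ from every other element of the quotient. For $p$-groups these sets come from block matrices. For solvable groups they come from random modules over a free group.

**Remark 1.1.** The dictionary between endomorphisms and subgroups, and the use of congruences to study it, are due to Blass. We make no claim of novelty for the existence of the $\phi_\Pi$. Our contribution is that there are no others.

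**Remark 1.2.** A natural endomorphism of $A$ on all finite groups is determined by our results, up to the choice of $\Pi$, at every solvable subgroup. We do not classify its behavior at nonsolvable subgroups. Example 5.4 shows that no comparable rigidity holds there.

### 1.1. Conventions

- Groups are finite, apart from the free groups in Section 3. Naturality refers to all group homomorphisms.
- Rings and ring homomorphisms are unital.
- Given an epimorphism from $N$ to an elementary abelian $p$-group $E$ and an element $g\in E$, we write $N_g$ for the preimage of $\langle g\rangle$. Thus $N_0$ is the kernel, and each $N_g$ is normal.
- We write $(v,x)(v',x')=(v+xv',xx')$ for the product in $M\rtimes G$.

### 1.2. Organization

Section 2 recalls Blass's dictionary and treats $p$-groups. Section 3 treats solvable groups. Section 4 concerns stable cohomotopy and depends only on Section 2. Section 5 contains examples, including a determination of the Adams operations that lift to Burnside rings.

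## 2. The case of $p$-groups

We begin by translating the problem into group theory. In Section 2.1 we recall the congruences that describe the Burnside ring, and in Section 2.2 we use them to describe its natural endomorphisms. The classification for $p$-groups follows in Section 2.3.

### 2.1. Reminder on marks

The ring homomorphisms $x\mapsto x(H)$ are called *marks*. They identify $A(G)\otimes\mathbb Q$ with a product of copies of $\mathbb Q$ indexed by the conjugacy classes of subgroups. In particular, every homomorphism from $A(G)$ to $\mathbb Z$ or $\mathbb Z_p$ is the mark at a unique conjugacy class. The following description of $A(G)$ is standard; compare [tD, §1.3].

**Proposition 2.1.** *An integer-valued function $f$ on the conjugacy classes of subgroups of $G$ is the mark function of an element of $A(G)$ if and only if*
$$\sum_{g\in N/H}f(\langle H,g\rangle)\equiv0\pmod{|N/H|}$$
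*whenever $H\trianglelefteq N\le G$ and $N/H$ has prime power order.*

*Proof.* For a $G$-set $X$, the sum is $|N/H|$ times the number of orbits of $N/H$ on $X^H$. This proves necessity.

Conversely, let $H$ have maximal order among the subgroups with $f(H)\neq0$. Letting $N/H$ run over the Sylow subgroups of $N_G(H)/H$, we see that $|N_G(H)/H|$ divides $f(H)$. Subtracting a multiple of the marks of $G/H$ makes $f(H)$ zero, and changes only the values at subgroups subconjugate to $H$. We conclude by induction. ∎

We will also use a theorem of Dress [Dr]. For a prime $q$ and subgroups $S,S'\le G$, one has $x(S)\equiv x(S')\pmod q$ for all $x\in A(G)$ if and only if $O^q(S)$ and $O^q(S')$ are conjugate in $G$. Here $O^q(S)$ is the smallest normal subgroup of $S$ whose index is a power of $q$.

### 2.2. Subgroup operators

Fix a class of finite groups that is closed under subgroups and quotients.

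**Definition 2.2.** An *operator* $F$ assigns to each group $G$ in the class a conjugacy class of subgroups of $G$, in such a way that every epimorphism $G\to G'$ carries the class for $G$ to the class for $G'$. We write $F(G)$ for any representative. The operator is *integral* if
$$\sum_{g\in N/H}\bigl|X^{F(\langle H,g\rangle)}\bigr|\equiv0\pmod{|N/H|}\tag{$*$}$$
for every finite $N$-set $X$ and every normal subgroup $H\trianglelefteq N$ of prime power index.

The class of $F(G)$ is stable under all automorphisms of $G$. Hence, if $H\trianglelefteq N$, every $N$-conjugate of $F(H)$ is again a representative of $F(H)$.

**Proposition 2.3** (Blass). *The formula $\phi(x)(H)=x(F(H))$ gives a bijection between natural ring endomorphisms of $A$ and integral operators. On the class of $p$-groups, every natural ring homomorphism $A\to A\otimes\mathbb Z_p$ also comes from an integral operator.*

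*Proof.* Given $\phi$, the homomorphism $x\mapsto\phi(x)(G)$ is the mark at a unique class $F(G)$. Naturality for epimorphisms shows that $F$ is an operator. Naturality for inclusions gives the formula for $\phi$, and Proposition 2.1 gives $(*)$. The argument also works with coefficients in $\mathbb Z_p$, since for $p$-groups the moduli in $(*)$ are powers of $p$.

Conversely, let $F$ be integral. By Proposition 2.1 the formula defines an element $\phi(x)\in A(G)$. Comparing marks shows that $\phi$ is a natural ring homomorphism. ∎

Let $G^{(\infty)}$ denote the last term of the derived series of $G$.

**Proposition 2.4.** *Let $F_\Pi(G)$ be the preimage in $G$ of a Hall $\Pi$-subgroup of $G/G^{(\infty)}$. Then $F_\Pi$ is an integral operator on all finite groups.*

*Proof.* Hall's theorems show that $F_\Pi$ is an operator. Suppose that $N/H$ is a $p$-group. All the groups between $H$ and $N$ have the same last derived term $D$. Replacing $N$ by $N/D$ and $X$ by $X^D$, we may assume that $N$ is solvable.

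If $p\notin\Pi$, a Hall $\Pi$-subgroup of $H$ is also one of each $\langle H,g\rangle$, so all the terms in $(*)$ are equal. If $p\in\Pi$, let $S$ be a Hall $\Pi$-subgroup of $N$. Then $S/(S\cap H)\cong N/H$, and for $g\in S$ the group $\langle S\cap H,g\rangle$ is a Hall $\Pi$-subgroup of $\langle H,g\rangle$. So $(*)$ is the congruence of Proposition 2.1 for $S\cap H\trianglelefteq S$. ∎

### 2.3. Unitriangular groups

**Theorem 2.5.** *Let $F$ be an integral operator on finite $p$-groups. Then either $F(G)=G$ for all $G$, or $F(G)=1$ for all $G$.*

*Proof.* Suppose first that $F(C_p)=C_p$. Then $F(G)$ maps onto every quotient of $G$ of order $p$. It therefore lies in no maximal subgroup, and $F(G)=G$.

Now suppose that $F(C_p)=1$, and let $\mathcal V$ be the class of $p$-groups with $F(G)=1$. It is closed under quotients and finite subdirect products. By a theorem of Neumann [Ne], a class of finite nilpotent groups with these two properties is closed under subgroups. It therefore suffices to show that $\mathcal V$ contains the group $U_h$ of upper unitriangular $h\times h$ matrices over $\mathbb F_p$, for every $h$.

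We have $U_2\in\mathcal V$. Let $h\ge3$, assume that $U_{h-1}\in\mathcal V$, and suppose that $U_h\notin\mathcal V$. Let $Z\cong C_p$ be the subgroup of $U_h$ given by the upper right entry. The group $U_h/Z$ embeds in $U_{h-1}\times U_{h-1}$, so $F(U_h)=Z$.

Consider a vector space $V=V_1\oplus\dots\oplus V_h$ over $\mathbb F_p$, where $V_1$ and $V_2$ have dimension $n$ and $V_i=\mathbb F_p$ for $i\geq3$. Let $N$ be the group of automorphisms $x$ with $(x-1)V_j\subseteq\bigoplus_{i<j}V_i$ for all $j$. The $(1,2)$ block is an epimorphism
$$N\longrightarrow E=\operatorname{Hom}(V_2,V_1),\qquad |E|=p^{n^2}.$$
Let $X$ be the $N$-set of vectors whose component in $V_h$ is $1$. It has $p^{2n+h-3}$ elements.

The kernel $N_0$ fixes $V_1\oplus V_2$ pointwise. For each hyperplane $W$ of $V_1$ it acts on $V/(W\oplus V_2)$ through $U_{h-1}$, and the same holds with $V_1$ and $V_2$ interchanged. These actions are jointly faithful. Hence $N_0\in\mathcal V$, and $X^{F(N_0)}=X$.

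If $g\ne0$, choose a linear form $\mu$ on $V_1$ with $\mu g\ne0$. The subspace $W'=\ker\mu\oplus\ker(\mu g)$ of $V_1\oplus V_2$ is stable under $N_g$. The action on $V/W'$ gives an epimorphism $N_g\to U_h$, which carries $F(N_g)$ onto $Z$. But $Z$ fixes no vector of $V/W'$ with last coordinate $1$. Hence $X^{F(N_g)}$ is empty.

Thus $(*)$ says that $p^{n^2}$ divides $p^{2n+h-3}$. This is false for large $n$. ∎

## 3. The case of solvable groups

In this section we show that the Hall operators are the only integral operators on solvable groups. Section 3.1 sets up an induction with two cases. The first case is handled in Section 3.2. Sections 3.3 and 3.4 supply two lemmas for the second case, which is handled in Section 3.5. We assemble the proof in Section 3.6.

### 3.1. Overview

Composing with the endomorphism $\phi_{\{p\}}$ will reduce the problem to operators whose values are $p$-groups. So, through Section 3.5, let $F$ be an integral operator on solvable groups such that $F(G)$ is always a $p$-group. We want to show that $F(G)$ is always trivial or always a Sylow subgroup. The difficult step is to pass from a normal subgroup of index $p$ to the whole group.

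Call a class $\mathcal X$ of solvable groups *admissible* if it is closed under finite direct products, and contains $G$ whenever it contains the quotient of $G$ by a normal $p$-subgroup. Let $\mathcal X(r)$ be the class of groups that have a normal subgroup in $\mathcal X$ whose quotient is an elementary abelian $p$-group of rank at most $r$. This class also contains $G$ whenever it contains the quotient of $G$ by a normal $p$-subgroup.

**Notation 3.1.** Fix an admissible class $\mathcal X$, an integer $r\geq 1$, and an epimorphism
$$(\chi',\chi)\colon G\longrightarrow\mathbb F_p^{\,r-1}\times\mathbb F_p$$
with kernel $K\in\mathcal X$. Let $P$ be a Sylow $p$-subgroup of $G$. Define
$$G^{[k]}=\{(x_1,\dots,x_k)\in G^k:\chi'(x_1)=\dots=\chi'(x_k)\}.$$
Applying $\chi$ to each coordinate gives an epimorphism $G^{[k]}\to\mathbb F_p^k$.

**Lemma 3.2.** *The kernel $G^{[k]}_0$ lies in $\mathcal X(r-1)$. If $g\in\mathbb F_p^k$ has $g_i\ne0$, then the projection $\mathrm{pr}_i$ maps $G^{[k]}_g$ onto $G$. Every subgroup $N$ with $K^k\le N\le G^k$ has $N\cap P^k$ as a Sylow $p$-subgroup.*

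*Proof.* The map $\chi'$ identifies $G^{[k]}_0/K^k$ with $\mathbb F_p^{r-1}$. Given $x_i\in G$, write $\chi(x_i)=ag_i$, and choose the other coordinates with $\chi'(x_j)=\chi'(x_i)$ and $\chi(x_j)=ag_j$. This proves the second claim. The last claim holds because $N$ is normal in $G^k$. ∎

We will repeatedly use the following formula. If $P'\le N$, $Y$ is a $P'$-set, and $S\le N$, then
$$\bigl|(N\times_{P'}Y)^S\bigr|=\sum_{\substack{xP'\in N/P'\\ x^{-1}Sx\le P'}}\bigl|Y^{x^{-1}Sx}\bigr|.\tag{$\dagger$}$$

### 3.2. The Sylow case

**Proposition 3.3.** *Suppose that $F(C_p)=C_p$, and that $F(H)$ is a Sylow $p$-subgroup of $H$ for every $H\in\mathcal X(r-1)$. Then $F(G)$ is a Sylow $p$-subgroup of $G$.*

*Proof.* Suppose not. Let $N\le G^{[4]}$ be the preimage of $E=\{(a,a,b,b)\}\cong\mathbb F_p^2$. Put $P'=N\cap P^4$ and $P'_0=P'\cap N_0$. By Lemma 3.2 and the hypothesis, we may take $F(N_0)=P'_0$.

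The homomorphisms $P'\to\mathbb F_p$ that factor through $E$ form a two-dimensional space. Let $\Lambda$ be a complement to this space in $\operatorname{Hom}(P',\mathbb F_p)$. For $S\le P'$, let $\Lambda_S$ consist of the elements of $\Lambda$ that vanish on $S$. Then $\Lambda_{P'_0}=0$.

We claim that $\Lambda_S\ne0$ whenever $g\ne0$ and $S\le P'$ represents $F(N_g)$. By symmetry, assume that $g=(a,a,b,b)$ with $a\ne0$. For $i=1,2$, the group $\mathrm{pr}_i(S)$ is conjugate to $F(G)$, so it is a proper subgroup of $P$. Choose a nonzero homomorphism $\mu_i\colon P\to\mathbb F_p$ that vanishes on it.

By Theorem 2.5, $\mathrm{pr}_i(S)$ maps onto $G/K$. Hence $\mu_i$ is nonzero on $P\cap K$, and $\mu_1\mathrm{pr}_1$ and $\mu_2\mathrm{pr}_2$ are linearly independent on $(P\cap K)^4$. A nonzero linear form on $E$ that kills $g$ gives a third homomorphism vanishing on $S$, and this one is zero on $(P\cap K)^4$. So the homomorphisms vanishing on $S$ form a space of dimension at least three. Since $\Lambda$ has codimension two, the claim follows.

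Let $P'$ act on $Y=\Lambda\times\mathbb F_p$ by $x(\lambda,y)=(\lambda,y+\lambda(x))$. Then $|Y^S|=p|\Lambda_S|$. Put $X=N\times_{P'}Y$. For $g\ne0$, the claim and $(\dagger)$ show that $p^2$ divides $|X^{F(N_g)}|$. On the other hand, the only conjugate of $P_0'$ contained in $P'$ is $P_0'$ itself, so
$$\bigl|X^{F(N_0)}\bigr|=p\,\bigl|(N/P')^{P'_0}\bigr|\equiv p\,[N:P']\not\equiv0\pmod{p^2}.$$
This contradicts $(*)$. ∎

### 3.3. Operators and cocycles

The next lemma forces $F(M\rtimes H)$ to meet $M$ in a large subgroup. It does not use integrality. It is related in spirit to the formation arguments of Bryant, Bryce and Hartley [BBH].

**Lemma 3.4.** *Let $H$ be solvable, and let $M$ be a finite $\mathbb F_pH$-module. Let $T$ represent $F(M\rtimes H)$, and let $Q$ be its image in $H$. For every cocycle $c\in Z^1(H,M)$ there is an element $b\in M$ such that*
$$c(x)-(b-xb)\in T\cap M\qquad\text{for all }x\in Q.$$

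*Proof.* The group $Z=Z^1(H,M)$ acts on $M\rtimes H$ by the automorphisms $\alpha_c(v,x)=(v+c(x),x)$. Conjugation by $b\in M$ is the automorphism attached to the cocycle $x\mapsto b-xb$. We first show that $\alpha_c(T)$ is $M$-conjugate to $T$ for all $c$. The inner automorphisms normalize $\{\alpha_c\}$, so it is enough to prove this for one representative $T$.

Choose $m$ with $p^m>|H|$, and let $U$ represent $F(M^m\rtimes H)$. The conjugacy class of $U$ is a union of at most $|H|$ classes under $M^m$, and $Z^m$ permutes these. The stabilizer in $Z^m$ of the $M^m$-class of $U$ therefore has index less than $p^m$. It must project onto some factor $Z$, since otherwise its index would be at least $p^m$. The image of $U$ under the corresponding projection $M^m\rtimes H\to M\rtimes H$ is a representative with the required property.

Now write $\alpha_c(T)=bTb^{-1}$ with $b\in M$. For $(v,x)\in T$, both $(v+c(x),x)$ and $(v+b-xb,x)$ belong to $\alpha_c(T)$. Their quotient lies in $\alpha_c(T)\cap M=T\cap M$. ∎

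### 3.4. Small modules over a free group

For a group $\Gamma$, let $I$ be the augmentation ideal of $\mathbb F_p\Gamma$, and put
$$D_j(\Gamma)=\{x\in\Gamma:x-1\in I^j\}.$$
Any homomorphism $\Gamma\to\Gamma'$ carries $D_j(\Gamma)$ into $D_j(\Gamma')$. If $\Gamma$ is finitely generated, then $\Gamma/D_j(\Gamma)$ is a finite $p$-group. If $\Gamma$ is a finite $p$-group, then $D_j(\Gamma)=1$ for large $j$.

Cocycles $c\colon\Gamma\to V$ correspond to module maps $\tilde c\colon I\to V$, by $c(x)=\tilde c(x-1)$. Hence, if $I^dV=0$, the group $D_{d+1}(\Gamma)$ acts trivially on $V$ and every cocycle vanishes on it.

**Lemma 3.5.** *Let $\Gamma$ be free of finite rank, let $d\geq1$, and let $z_1,\dots,z_L\in\Gamma\smallsetminus D_{d+1}(\Gamma)$. Suppose that $s\geq 1$ and $p^{s^2}>dL$. Then there is an $\mathbb F_p\Gamma$-module $V$ with*
$$I^dV=0,\qquad\dim V\le d^2\,4^d\,s,$$
*such that the restriction $H^1(\Gamma,V)\to H^1(\langle z_l\rangle,V)$ is nonzero for every $l$.*

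*Proof.* Let the $\gamma_j$ be free generators, and put $t_j=\gamma_j-1$. By the Magnus expansion, $\mathbb F_p\Gamma/I^{d+1}$ is the free associative algebra on the $t_j$, truncated above degree $d$.

Put $n=4^ds$ and $B_1=\dots=B_d=\mathbb F_p^n$. Choose linear maps $X_{i,j}\colon B_i\to B_{i+1}$, for $1\le i<d$, independently and uniformly at random. For $1\le e\le d$, make $W_e=B_1\oplus\dots\oplus B_e$ into a module by letting $t_j$ act as $X_{i,j}$ on $B_i$ for $i<e$, and as zero on $B_e$. Then $I^eW_e=0$. We take $V=\bigoplus_eW_e$.

A homogeneous polynomial $f$ of degree $i<d$ in the $t_j$ defines a map $f(X)\colon B_1\to B_{i+1}$. We claim that if $f\ne0$, then
$$\operatorname{Prob}\bigl(\operatorname{rank}f(X)<n/4^i\bigr)\le i\,p^{-s^2}.$$

This is clear for $i=0$. For $i>0$, write $f=\sum_jt_jf_j$ and fix $j$ with $f_j\ne0$. Put $m=n/4^{i-1}$. Condition on all the matrices other than $X_{i,j}$, and suppose that $f_j(X)$ is injective on some $m$-dimensional subspace of $B_1$. By induction, this supposition fails with probability at most $(i-1)p^{-s^2}$.

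On that subspace, $f(X)=\sum_{j'}X_{i,j'}f_{j'}(X)$ is a uniformly distributed $n\times m$ matrix. A matrix of rank at most $m/4$ factors through $\mathbb F_p^{m/4}$, so there are at most $p^{(m/4)(n+m)}\le p^{nm/2}$ such matrices. Their total probability is at most $p^{-nm/2}\le p^{-s^2}$. This proves the claim.

Now let $z$ be one of the $z_l$. The lowest homogeneous term of $z-1$ has some degree $e$ with $1\le e\le d$. Write this term as $\sum_jf_jt_j$, and fix $j$ with $f_j\ne0$. By the claim and the inequality $dLp^{-s^2}<1$, we can choose the matrices so that $f_j(X)\ne0$ for all $L$ elements $z$ at once.

Choose $v\in B_1$ with $f_j(X)v\ne0$. Let $c\colon\Gamma\to W_e$ be the cocycle that sends $\gamma_j$ to $v$ and the other generators to zero. Since $\tilde c(I^{e+1})\subseteq I^eW_e=0$, we have $c(z)=f_j(X)v\ne0$. The element $z$ acts trivially on $W_e$, so $c$ is not a coboundary on $\langle z\rangle$. Since $W_e$ is a summand of $V$, the lemma follows. ∎

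### 3.5. The trivial case

**Proposition 3.6.** *Suppose that $F(H)=1$ for every $H\in\mathcal X(r-1)$. Then $F(G)=1$.*

*Proof.* Suppose that $F(G)\ne1$. Fix $d\ge1$ with $D_{d+1}(P)=1$, and let $k$ be large. We first construct a cover of $G^{[k]}$ whose Sylow subgroup is close to being free.

Choose an epimorphism $\Phi\to G^{[k]}$ from a free group of finite rank, with kernel $R$. Let $\Gamma\le\Phi$ be the preimage of $G^{[k]}\cap P^k$. Both $R$ and $\Gamma$ are free of finite rank. Put
$$N=\Phi/D_{d+1}(R),\qquad P'=\Gamma/D_{d+1}(R).$$
The kernel of $N\to G^{[k]}$ is a finite $p$-group, and $P'$ is a Sylow $p$-subgroup of $N$ of index at most $|G|^k$. We equip $N$ with the composite epimorphism $N\to G^{[k]}\to\mathbb F_p^k$.

Let $\mathcal Q$ be the set of subgroups of $P'$ that represent $F(N_g)$ for some $g\ne0$. For each $g$, these representatives lie in one $N$-conjugacy class, and so fall into at most $[N:P']$ classes under $P'$. Thus $\mathcal Q$ consists of at most $(p|G|)^k$ classes under $P'$.

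By Lemma 3.2, each $Q\in\mathcal Q$ maps onto a conjugate of $F(G)$ under one of the projections to $G$. It therefore contains an element with nontrivial image in $P^k$. Since $D_{d+1}(P)=1$, a lift of this element to $\Gamma$ lies outside $D_{d+1}(\Gamma)$.

Apply Lemma 3.5 to one such lift for each class, taking $s$ minimal with $p^{s^2}>d(p|G|)^k$. Since $D_{d+1}(R)\le D_{d+1}(\Gamma)$, the resulting module and its cocycles descend to $P'$. We obtain an $\mathbb F_pP'$-module $V$ such that
$$H^1(P',V)\longrightarrow H^1(Q,V)\ \text{ is nonzero for all }Q\in\mathcal Q.\tag{$\ddagger$}$$
Moreover $\dim V=O(\sqrt k)$, with a constant that depends only on $G$ and $d$.

Let $M$ be the $N$-module coinduced from $V$, with its canonical $P'$-map $\varepsilon\colon M\to V$. Put $\widetilde N=M\rtimes N$ and $\widetilde P=M\rtimes P'$. The group $\widetilde P$ acts on the set $V$ by $(v,x)y=\varepsilon(v)+xy$. Consider the $\widetilde N$-set
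$$X=\widetilde N\times_{\widetilde P}V,\qquad |X|=[N:P']\,p^{\dim V}.$$

The group $\widetilde N_0$ is an extension of $G^{[k]}_0$ by a normal $p$-subgroup, so it lies in $\mathcal X(r-1)$. Hence $X^{F(\widetilde N_0)}=X$.

We claim that $X^{F(\widetilde N_g)}$ is empty for $g\ne0$. Otherwise, by $(\dagger)$, some representative $T\le\widetilde P$ of $F(M\rtimes N_g)$ has a fixed point in $V$. This forces $\varepsilon(T\cap M)=0$. The image $Q$ of $T$ in $N$ belongs to $\mathcal Q$.

Let $c\in Z^1(N,M)$. Lemma 3.4, applied to the restriction of $c$ to $N_g$, shows that $\varepsilon c$ is a coboundary on $Q$. By Shapiro's lemma, every class in $H^1(P',V)$ is represented by $\varepsilon c|_{P'}$ for some such $c$. This contradicts $(\ddagger)$ and proves the claim.

Now $(*)$ says that $p^k$ divides $|X|$, so $\dim V\ge k$. This is false for large $k$. ∎

### 3.6. The classification

**Theorem 3.7.** *Every integral operator on finite solvable groups is $F_\Pi$ for a unique set of primes $\Pi$.*

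*Proof.* First let $F$ be an integral operator whose values are $p$-groups. Say that $F$ is *correct* on $G$ if either $F(C_p)=1$ and $F(G)=1$, or $F(C_p)=C_p$ and $F(G)$ is a Sylow $p$-subgroup. We show that $F$ is correct on all solvable groups.

For a sequence of primes $w=(q_1,\dots,q_l)$, let $\mathcal X_w$ be the class of groups with a normal series $G_0\le\dots\le G_l=G$ in which $G_0$ is a $p$-group and $G_i/G_{i-1}$ is an elementary abelian $q_i$-group. These classes are admissible, and every solvable group lies in one of them. We induct on $l$. The case $l=0$ is Theorem 2.5. For $l>0$, assume that $F$ is correct on $\mathcal X=\mathcal X_{(q_1,\dots,q_{l-1})}$.

Suppose that $q=q_l$ is different from $p$. If $H\trianglelefteq H'$ has index $q$, then $(*)$ shows that the marks at $F(H)$ and $F(H')$ agree modulo $q$. Both are $p$-groups, so they are conjugate by the theorem of Dress. Passing from $G_{l-1}$ to $G$ in steps of index $q$, we find that $|F(G)|=|F(G_{l-1})|$. Hence $F$ is correct on $G$.

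Suppose that $q_l=p$. Propositions 3.3 and 3.6 show, by induction on $r$, that $F$ is correct on each $\mathcal X(r)$. These classes cover $\mathcal X_w$, which completes the induction.

Finally, let $F$ be any integral operator, with endomorphism $\phi$. The composite $\phi\circ\phi_{\{p\}}$ corresponds to the operator that selects a Sylow $p$-subgroup of $F(G)$. This operator is integral, so the first part applies to it. Put $\Pi=\{p:F(C_p)=C_p\}$. The $p$-part of $|F(G)|$ is then the $p$-part of $|G|$ for $p\in\Pi$, and is $1$ for $p\notin\Pi$. Thus $F(G)$ is a Hall $\Pi$-subgroup. The values $F(C_p)$ determine $\Pi$. ∎

## 4. Operations in stable cohomotopy

We now pass from groups to spaces. After recalling the necessary facts in Section 4.1, we classify the ring operations in Section 4.2 and rule out Frobenius lifts in Section 4.3.

### 4.1. Reminder on stable cohomotopy

For a finite complex $X$, let $\bar\pi^0(X)\subset\pi^0(X)$ be the ideal of classes that vanish at every point. There is a natural splitting $\pi^0(X)=H^0(X;\mathbb Z)\oplus\bar\pi^0(X)$. The Atiyah–Hirzebruch spectral sequence shows that $\bar\pi^0(X)$ is finite and nilpotent, and that $\pi^{-1}(X)$ is finite. The primary components of $\bar\pi^0(X)$ are ideals that annihilate one another. Hence the projections $e_\Pi$ of the introduction are natural ring endomorphisms.

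Since the groups $\pi^{-1}$ are finite, the Milnor sequence gives
$$\pi^0(Z)=\varprojlim\pi^0(X)$$
for every countable complex $Z$, where $X$ runs over the finite subcomplexes. A natural endomorphism on finite complexes therefore extends naturally to countable ones.

We need two further results.

1. For a $p$-group $G$ with augmentation ideal $I(G)\subset A(G)$, the natural ring map $A(G)\to\pi^0(BG)$ identifies $\pi^0(BG)$ with the subring $\mathbb Z\oplus(I(G)\otimes\mathbb Z_p)$ of $A(G)\otimes\mathbb Z_p$. This is the Segal conjecture [Ca], with the completion identified as in [La].
2. Let $\iota_n\in\pi^0(B\Sigma_n)$ be the class of the standard $\Sigma_n$-set. The classes $\iota_n-n$ define a homology isomorphism $B\Sigma_\infty\to Q_0S^0$. This is the Barratt–Priddy–Quillen theorem [BP].

### 4.2. Ring operations

**Theorem 4.1.** *Every natural ring endomorphism $\phi$ of $\pi^0$ on finite complexes equals $e_\Pi$ for a unique set of primes $\Pi$.*

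*Proof.* By (1), $\phi$ induces a natural ring homomorphism $A\to A\otimes\mathbb Z_p$ on $p$-groups. By Proposition 2.3 and Theorem 2.5, it is the inclusion or the augmentation. Let $\Pi$ be the set of primes for which it is the inclusion. This is the only possible choice of $\Pi$.

Put $\Delta=\phi-e_\Pi$. This is an additive operation that vanishes on $H^0(-;\mathbb Z)$ and takes values in $\bar\pi^0$. By construction, it vanishes on the image of $A(G)$ for every group $G$ of prime power order.

For any finite group $G$, restriction to the Sylow subgroups is jointly injective on $\bar\pi^0(BG)$. Indeed, this group is the product of its pro-$p$ parts. Restriction to a Sylow $p$-subgroup $P$ followed by transfer is multiplication by $[G/P]$. On each finite subcomplex, $[G/P]$ differs from the integer $[G:P]$ by a nilpotent element, so it acts invertibly on the pro-$p$ part. It follows that $\Delta(\iota_n)=0$ for all $n$.

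Choose a countable model of $Q_0S^0$, and let $u\in\bar\pi^0(Q_0S^0)$ be the tautological class. The pullback of $\Delta(u)$ to $B\Sigma_n$ is $\Delta(\iota_n-n)=0$. Every finite subcomplex of $B\Sigma_\infty$ lies in some $B\Sigma_n$, so the pullback to $B\Sigma_\infty$ is zero as well. By (2), $\Delta(u)=0$. Every class in $\bar\pi^0(X)$ is pulled back from $u$, and therefore $\Delta=0$. ∎

### 4.3. Frobenius lifts

A *Frobenius lift* at $p$ is a ring endomorphism $\phi$ with $\phi(x)\equiv x^p$ modulo $p$ for all $x$. In a special $\lambda$-ring, the Adams operation $\psi^p$ is such a lift.

**Lemma 4.2.** *Let $G=C_p\wr C_p$, and let $x\in A(G)$ be the class of its standard action on $p^2$ points. Neither $x^p-x$ nor $x^p-p^2$ is divisible by $p$ in $A(G)\otimes\mathbb Z_p$.*

*Proof.* The points form $p$ blocks of size $p$. A $p$-tuple of points has trivial stabilizer exactly when it meets every block. There are $p!\,p^p$ such tuples, and $|G|=p^{p+1}$. So the coefficient of the free orbit in $x^p$ is $(p-1)!$, which is prime to $p$. Its coefficient in $x$ and in $p^2\cdot[G/G]$ is zero. ∎

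**Corollary 4.3.** *For no prime $p$ is there a natural Frobenius lift on $\pi^0$ for finite complexes, or on $A$ for finite $p$-groups. In particular, neither functor admits a natural special $\lambda$-ring structure.*

*Proof.* For $A$, combine Theorem 2.5 with Lemma 4.2. Suppose that $\phi$ is a natural Frobenius lift on $\pi^0$, and let $G$ and $x$ be as in the lemma. On each finite subcomplex of $BG$, the equation $py=x^p-\phi(x)$ has a finite nonempty set of solutions. Hence it has a solution in the inverse limit $\pi^0(BG)$. But $\phi(x)$ is $x$ or $p^2$ by Theorem 4.1, which contradicts the lemma. ∎

## 5. Examples

We first compare our results with the representation ring. We then give two explicit computations, and finish with nonsolvable groups.

### 5.1. Adams operations

**Proposition 5.1.** *Let $k=(k_p)\in\widehat{\mathbb Z}$. The Adams operation $\psi^k$ lifts along the linearization map to a natural ring endomorphism of $A$ on all finite groups if and only if each $k_p$ is zero or a unit. In particular, no integer $k\ge2$ has this property.*

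*Proof.* The character of $x\in A(G)$ takes the value $x(\langle c\rangle)$ at $c\in G$. So the endomorphism attached to $F$ lifts $\psi^k$ exactly when $F(C)=C^k$ for all cyclic groups $C$. By Theorem 2.5, this forces each $k_p$ to be zero or a unit. Conversely, take $F=F_\Pi$ with $\Pi=\{p:k_p\ne0\}$. ∎

### 5.2. Two small computations

**Example 5.2.** The commutator subgroup defines an operator, and it fails to be integral already on a group of class two. Take $h=n=3$ in the proof of Theorem 2.5. Then $N$ has order $p^{15}$, the subgroup $N_0$ is abelian, and $U_3'=Z$. The sum in $(*)$ is $p^6$, while the modulus is $p^9$.

**Example 5.3.** Let $G=\Sigma_3$ and $\Pi=\{2\}$. The endomorphism $\phi_\Pi$ changes the marks $(a,b,c,d)$ at $(1,C_2,C_3,\Sigma_3)$ into $(a,b,a,b)$. On orbits it is given by
$$[G/1]\mapsto3[G/C_3],\qquad[G/C_2]\mapsto[G/C_3]+1,\qquad[G/C_3]\mapsto[G/C_3].$$

### 5.3. Nonsolvable groups

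**Example 5.4.** Let $\mathcal T$ be a set of isomorphism classes of nonabelian simple groups. Let $F_{\mathcal T}(G)$ be the smallest normal subgroup of $G^{(\infty)}$ whose quotient is a direct product of groups in $\mathcal T$. This defines an operator. It depends only on $G^{(\infty)}$, so all the terms in $(*)$ are equal and it is integral.

The operators $F_{\mathcal T}$ are pairwise distinct, and all of them are trivial on solvable groups. Thus uncountably many natural endomorphisms of $A$ restrict to the augmentation on solvable groups, and the solvability hypothesis in Theorem 3.7 cannot be removed.
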